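\documentclass[11pt]{amsart}
\usepackage{amssymb}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Measurable rigidity for Kleinian groups without divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ and $H$ be isomorphic finitely generated Kleinian groups, and let $\widehat k$ be the correspondence between their limit sets given by the Cannon-Thurston maps. We show that $\widehat k$ is a homeomorphism outside a set which is null for every non-atomic conformal measure. We then prove that $\widehat k$ is singular for all such measures, unless it is a M\"obius transformation or the two groups share a degenerate end. Neither group is assumed to be of divergence type, and the quotients need not be homeomorphic. Conversely, a shared end facing a closed surface produces equivalent conformal measures, with no assumption of bounded geometry. When $G$ has no rank-one cusps, this determines exactly when measurable rigidity holds.
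\end{abstract}
\maketitle

\section{Introduction}

A recurring principle in the study of Kleinian groups is that an equivariant map between limit sets cannot be regular without being conformal. Sullivan \cite{Su2} and Tukia \cite{Tu2} established it for a very weak kind of regularity. If $G$ is of divergence type, then an injective, bimeasurable, equivariant map from $\Lambda_G$ to $\Lambda_H$ either is the restriction of a M\"obius transformation, or takes the Patterson-Sullivan measure of $G$ to a measure singular to the conformal measures of $H$. Jeon and Ohshika \cite{JO} supplied the map. Assuming that $G$ is of divergence type and that the quotient manifolds are homeomorphic, they showed that the Cannon-Thurston maps of $G$ and $H$ combine to give a homeomorphism defined almost everywhere.

More recently, Kim and Zimmer extended both Tukia's theorem \cite{KZ1} and the construction of measurable boundary maps \cite{KZ2} to a much wider class of actions. All these results rely on the conical limit set having full measure. This excludes the geometrically infinite groups whose limit set is not the whole sphere. For such a group almost every geodesic ray leaves all compact sets, the action on pairs of limit points is not ergodic, and conformal measures need not be unique.

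In this paper we shall remove both hypotheses from the theorem of Jeon and Ohshika. The boundary map survives unchanged, but the dichotomy acquires a third case. Given an isomorphism $\rho:G\to H$, we say that a degenerate end $E$ of $\H^3/G$ is \emph{shared} if $\rho$ carries it to a degenerate end of $\H^3/H$ with the same ending lamination (see Section \ref{ending}). We write $\Lambda_E$ for the set of limit points whose geodesic rays meet every neighbourhood of $E$. Conformal measures are always finite, non-zero and supported on the limit set. M\"obius transformations may reverse orientation.

\begin{thm}\label{main}
Let $\rho:G\to H$ be an isomorphism between finitely generated, non-elementary, torsion-free Kleinian groups. Let $\widehat i:\Lambda_F\to\Lambda_G$ and $\widehat j:\Lambda_F\to\Lambda_H$ be their Cannon-Thurston maps, where $F$ is a minimally parabolic geometrically finite group isomorphic to $G$.
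\begin{enumerate}
\item There are invariant Borel sets $Z_G\subset\Lambda_G$ and $Z_H\subset\Lambda_H$, null for every non-atomic conformal measure of $G$ and of $H$ respectively, such that $\widehat k=\widehat j\,\widehat i^{-1}$ is a homeomorphism from $\Lambda_G\setminus Z_G$ onto $\Lambda_H\setminus Z_H$. Any $\rho$-equivariant Borel map $\Lambda_G\to S^2_\infty$ agrees with $\widehat k$ almost everywhere for each such measure.
\item Let $\mu$ and $\nu$ be non-atomic conformal measures of $G$ and $H$, of dimensions $s$ and $s'$. Suppose that $\widehat k_*\mu$ and $\nu$ are not mutually singular. Then $s=s'$, and one of the following holds.
\begin{enumerate}
\item $\widehat k$ is the restriction of a M\"obius transformation inducing $\rho$.
\item The Poincar\'e series of both groups converge at $s$, and there is a shared degenerate end. More precisely, for the part of $\mu$ which is absolutely continuous with respect to $\widehat k^*\nu$, almost every point lies in $\Lambda_E$ for some degenerate end $E$, and does so only for shared ends $E$.
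\end{enumerate}
\end{enumerate}
\end{thm}

Atoms occur only at parabolic fixed points (Lemma \ref{density}), where $\widehat k$ can be two-valued. The non-atomic part of a conformal measure is again conformal, if it is non-zero.

Case (b) cannot be omitted. We call an end \emph{closed} if it faces a closed surface.

\begin{thm}\label{converse}
Let $E$ be a closed shared end, and suppose that the Poincar\'e series of $G$ and $H$ converge at $s$. For every $s$-dimensional conformal measure $\mu$ of $G$ carried by $\Lambda_E$, there is a Borel function $J>0$ such that $\widehat k_*(J^s\mu)$ is an $s$-dimensional conformal measure of $H$.
\end{thm}

\begin{cor}\label{cor}
Suppose that $G$ has no rank-one cusps and that $\rho$ is not induced by a M\"obius transformation.
\begin{enumerate}
\item Let $\mu$ be a non-atomic conformal measure of $G$ of dimension $s$. Then $\widehat k_*\mu$ is equivalent to a conformal measure of $H$ if and only if both Poincar\'e series converge at $s$ and $\mu$ is carried by the union of the sets $\Lambda_E$ with $E$ shared.
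\item There are non-atomic conformal measures $\mu,\nu$ of the critical dimensions $\delta_G,\delta_H$ with $\widehat k_*\mu\not\perp\nu$ if and only if both groups are of convergence type and there is a shared degenerate end.
\end{enumerate}
\end{cor}

For quasi-conformally conjugate groups with injectivity radius bounded below, the phenomenon in Theorem \ref{converse} goes back to Bishop and Jones \cite{BJ} and to McMullen's inflexibility theorem \cite{McM}. For a shared end adjacent to a rank-one cusp, Theorem \ref{main} applies in full, but we do not decide when the converse holds.

To prove Theorem \ref{main} we replace recurrence by geometric limits along a ray, which are non-elementary groups even when the ray escapes. The use of such limits at density points follows McMullen's treatment of invariant line fields \cite{McM}; compare also Landesberg and Lindenstrauss \cite{LL}. To prove Theorem \ref{converse} we combine an $L^2$ inflexibility estimate, in the spirit of \cite{BB,HJ}, with a martingale argument.

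\section{Preliminaries}

\subsection{Hyperbolic 3-manifolds}
We use the ball model, with origin $o$, and conjugate $G$ and $H$ so that $o$ lies in both convex hulls. For $\xi\in S^2_\infty$, the \emph{ray to} $\xi$ starts at $o$, and $\xi_t$ is its point at distance $t$ from $o$. The letters $c,C$ denote positive constants which may change from line to line.

Let $M_G=\H^3/G$, and let $(N,Q)$ be a relative compact core of its non-cuspidal part, with parabolic locus $Q$. By an end we mean an end of the non-cuspidal part. Each end $E$ faces a component $S_E$ of $\partial N\setminus Q$, and has a product neighbourhood by tameness \cite{Ag,CG}. Geometrically infinite ends are called \emph{degenerate}. If there is one, then $\delta_G=2$, and either $\Lambda_G=S^2_\infty$, or $G$ is of convergence type and $\Lambda_G$ has area zero \cite{Ca1}. The injectivity radius is bounded above on the convex core \cite{Ca2}.

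Fix a Margulis constant, and let $\T\subset\H^3$ be the preimage of the thick part of the convex core. Unless $\xi\in\Lambda_G$ is fixed by a non-trivial element, the ray to $\xi$ meets $\T$ at arbitrarily late times. If $\xi\in\Lambda_E$, it meets $\T$ in points whose projections tend to $E$, because Margulis tubes are compact and locally finite.

\subsection{Ending laminations}\label{ending}
The ending lamination $\lambda_E$ of a degenerate end fills $S_E$ and lies in the Masur domain \cite{Ca1}. We call $E$ \emph{shared} if there are a degenerate end $E'$ of $M_H$ and a homeomorphism $S_E\to S_{E'}$ which takes $\lambda_E$ to $\lambda_{E'}$ and which, as a map into $M_H$, lies in the homotopy class determined by $\rho$. A lamination is \emph{realised} if a pleated surface in the given homotopy class maps its leaves to geodesics. We shall use the following known facts, the last two only for Theorem \ref{converse}.

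\begin{itemize}
\item[(E1)] If $x_n\in\T$ project to points tending to a degenerate end $E$, there are $g_n\in G$, with $d(x_n,g_nx_n)$ bounded, which represent simple closed curves $\gamma_n\subset S_E$ homotopic within the end to closed geodesics tending to $E$. Indeed, by the filling theorem \cite{Ca2} a simplicial hyperbolic surface parallel to $S_E$ passes through each of these points, and it has bounded area. Every Hausdorff limit of such curves $\gamma_n$ consists of $\lambda_E$ and finitely many isolated leaves.
\item[(E2)] A filling Masur domain lamination on $S_E$, together with finitely many added leaves, is realised in any geometrically finite manifold uniformising $(N,Q)$. This is Otal's realisation theorem \cite{Ot}; see also \cite{Le,NS}.
\item[(E3)] Suppose that $\rho$ takes the boundary curves of $S_E$ to parabolic elements and that $\lambda_E$ is not realised in $M_H$. Then $E$ is shared. This is \cite[Theorem 1.4]{NS}, applied to $N$ pared along its tori and the annuli of $Q$ adjacent to $S_E$; see also \cite{Oh}.
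\item[(E4)] If $E$ is closed and shared, there is a bi-Lipschitz homeomorphism from a neighbourhood of $E$ to one of $E'$ in the homotopy class determined by $\rho$. This is the ending lamination theorem for a single end; see \cite{BCM}, and \cite{Bow,So} for treatments including compressible ends.
\item[(E5)] A closed degenerate end is cut off by a sequence of surfaces tending to it whose $1$-neighbourhoods have bounded volume \cite{Ca1}. Hence on a closed neighbourhood $U$ of the end there are compactly supported $1$-Lipschitz functions $0\le\chi_n\le1$, eventually equal to $1$ on each compact set, such that the supports of $\nabla\chi_n$ have bounded volume.
\end{itemize}

\subsection{Cannon-Thurston maps}\label{CT}
Choose minimally parabolic geometrically finite groups $F$ and $F'$ with quotients homeomorphic to $M_G$ and $M_H$. By Mj \cite{Mj}, the orbit maps $Fo\to Go$ and $F'o\to Ho$ extend continuously to the limit sets. The isomorphism $F\to F'$ induced by $\rho$ preserves parabolic elements in both directions, so it induces an equivariant homeomorphism $\Lambda_F\to\Lambda_{F'}$ \cite{Tu1}. This defines the surjections $\widehat i$ and $\widehat j$ for an arbitrary isomorphism $\rho$. For each of them, only countably many points lie in fibres with more than two points \cite[Proposition 3.1]{JO}.

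Floyd \cite{Fl} showed that an edge of the Cayley graph of $F'$ at distance $n$ from the identity has Euclidean length $O(n^{-2})$ in the ball. Together with the uniform continuity of the Cannon-Thurston map, this gives the following.
\begin{itemize}
\item[(F)] If uniform quasi-geodesics in the Cayley graph of $G$ avoid larger and larger balls about the identity, then the Euclidean diameters of their images under $g\mapsto\rho(g)o$ tend to zero.
\end{itemize}

\subsection{Conformal measures}\label{conf}
A measure $\mu$ is \emph{conformal of dimension} $s$ if $\mu(gA)=\int_A|g'|^s\,d\mu$ for all $g\in G$ and all Borel sets $A$. Necessarily $s\ge\delta_G>0$. Set
\[
P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2},\qquad u(x)=\int P(x,\xi)^s\,d\mu(\xi),\qquad m_x=\frac{P(x,\cdot)^s\mu}{u(x)}.
\]
The function $u$ is $G$-invariant, $\Delta u=s(s-2)u$, and $|\nabla\log u|\le s$. The probability measures $m_x$ satisfy
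\begin{equation}\label{harnack}
m_x(g^{-1}A)=m_{gx}(A)\le e^{2s\,d(x,gx)}m_x(A).
\end{equation}
We also have the elementary bound
\begin{equation}\label{shadow}
\mu\bigl(B(\xi,Re^{-t})\bigr)\le C_R\,e^{-st}u(\xi_t).
\end{equation}

If the Poincar\'e series $\sum e^{-sd(o,go)}$ converges, the conical limit set is $\mu$-null. If it diverges, then $s=\delta_G$ and $\mu$ is a multiple of the Patterson-Sullivan measure (see \cite{Su1} and \cite[Section 2]{JO}), so the theorem of Sullivan and Tukia quoted in the introduction applies.

\section{Non-injective points}
In this section we shall prove part (1) of Theorem \ref{main}. It will follow from the next proposition.

\begin{prop}\label{nopairs}
Let $\mu$ be a non-atomic conformal measure of $G$, let $A$ be an invariant Borel set with $\mu(A)>0$, and let $\sigma$ be an isomorphism from $G$ to a Kleinian group. There is no $\sigma$-equivariant Borel map from $A$ to the space of unoriented geodesics of $\H^3$.
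\end{prop}

We need two lemmas. Let $x_n\in\T$ tend to $\xi$ along the ray to $\xi$, and let $T_n$ be the translation along this diameter with $T_nx_n=o$.

\begin{lem}\label{limit}
After passing to a subsequence, $T_nGT_n^{-1}$ converges geometrically to a non-elementary discrete group $\Gamma$, and $(T_n)_*m_{x_n}$ converges weakly to a probability measure $m$ whose support contains $\Lambda_\Gamma$.
\end{lem}
\begin{proof}
As $x_n$ is in the thick part, a subsequential limit $\Gamma$ is discrete and torsion-free. We may assume that $T_n\Lambda_G$ converges to a compact set $X$. Since $o$ lies in the convex hull of $T_n\Lambda_G$, the set $X$ has at least two points. The injectivity radius of $\Gamma$ is bounded along every geodesic with endpoints in $X$, so $X\subset\Lambda_\Gamma$.

If $\Gamma$ were elementary, $X$ would be the pair of fixed points of a loxodromic element $\gamma$. Powers of elements of $T_nGT_n^{-1}$ converging to $\gamma$ would move a third point of $T_n\Lambda_G$ into a fixed compact annulus disjoint from $X$, which is absurd. Finally, the transformation rule for conformal measures passes to the limit. The support of $m$ is therefore $\Gamma$-invariant, and contains $\Lambda_\Gamma$.
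\end{proof}

\begin{lem}\label{density}
Every atom of a conformal measure is a parabolic fixed point. If $\mu$ is non-atomic and $B$ is a Borel set, then $m_{\xi_t}(B)\to1$ as $t\to\infty$ for almost every $\xi\in B$.
\end{lem}
\begin{proof}
A loxodromic fixed point is not an atom, since $s>0$. Suppose that $\xi\in\Lambda_G$ is not a fixed point, so that Lemma \ref{limit} applies. The measure $m_{\xi_t}$ is the normalisation of $(\theta+|\xi-\eta|^2)^{-s}d\mu(\eta)$, where $\theta\downarrow0$ as $t\to\infty$. If $\xi$ were an atom, we would get $m=\delta_\xi$, contradicting the lemma.

If $\int|\xi-\eta|^{-2s}d\mu(\eta)$ were finite, then $m_{\xi_t}$ would converge in total variation to a measure with no atom at $\xi$. Since $T_n\to-\xi$ away from $\xi$, we would get $m=\delta_{-\xi}$, again a contradiction. So the integral is infinite. It follows that for each $r>0$ the measure $m_{\xi_t}$ is, up to a mass tending to zero, an average of normalised restrictions of $\mu$ to balls about $\xi$ of radius less than $r$. The Besicovitch density theorem completes the proof.
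\end{proof}

\begin{proof}[Proof of Proposition \ref{nopairs}]
Let $\ell$ be such a map. Choose $R$ so that $B=\{\eta\in A: d(o,\ell(\eta))\le R\}$ has positive measure. By the two lemmas there are $x_n\in\T$ with $m_{x_n}(B)\to1$ and with non-elementary limit group $\Gamma$. Take $a_n,b_n\in G$ whose conjugates by $T_n$ converge to free generators of a free subgroup of $\Gamma$.

Fix $L$, and let $W$ be the set of words of length at most $L$ in $a_n^{\pm1},b_n^{\pm1}$. For large $n$ it has at least $3^L$ distinct elements, and they move $x_n$ by an amount bounded independently of $n$. By \eqref{harnack}, for large $n$ there is $\eta$ with $w^{-1}\eta\in B$ for every $w\in W$. Thus all the points $\sigma(w)o$ lie within $R$ of the single geodesic $\ell(\eta)$.

Let $p(w)$ be the arclength coordinate of the projection of $\sigma(w)o$ to this geodesic. Put $\alpha=d(o,\sigma(a_n)o)$ and $\beta=d(o,\sigma(b_n)o)$. Appending a letter to $w$ changes $p(w)$ by $\pm\alpha$ or $\pm\beta$, with error at most $2R$. Hence $p(w)-p(1)$ is within $2RL$ of one of the numbers $j\alpha+k\beta$ with $|j|,|k|\le L$. The points $\sigma(w)o$ are therefore covered by $O(L^3)$ balls of radius $R+1$. Each such ball contains at most $\#\{g:d(o,\sigma(g)o)\le2R+2\}$ orbit points. We obtain $3^L\le CL^3$ with $C$ independent of $L$, a contradiction.
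\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $Y\subset\Lambda_F$ be the union of all fibres of $\widehat i$ and of $\widehat j$ having more than one point. It is $\sigma$-compact, since the pairs at distance at least $1/n$ which are identified by either map form a compact set. Put $Z_G=\widehat i(Y)$ and $Z_H=\widehat j(Y)$. These are invariant Borel sets, and both have preimage $Y$. As $\widehat i$ and $\widehat j$ are closed maps, they restrict to homeomorphisms from $\Lambda_F\setminus Y$ onto $\Lambda_G\setminus Z_G$ and $\Lambda_H\setminus Z_H$.

For $\xi\in Z_G$, consider $\widehat i^{-1}(\xi)$ if this is not a single point, and the fibre of $\widehat j$ through that point otherwise. Outside a countable invariant set of $\xi$, the set so obtained has exactly two points. The geodesic joining them depends equivariantly on $\xi$, and in a Borel way because fibres vary upper semicontinuously. Proposition \ref{nopairs} shows that $Z_G$ is null. The same argument applies to $Z_H$.

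If an equivariant Borel map $k_1$ differed from $\widehat k$ on a set of positive measure, the geodesics joining $k_1(\xi)$ to $\widehat k(\xi)$ would contradict Proposition \ref{nopairs}.
\end{proof}

\section{Measurable rigidity}
We now prove part (2). Suppose that $\widehat k_*\mu\not\perp\nu$, and let $D\mu$ be the absolutely continuous part of $\widehat k^*\nu$ with respect to $\mu$. Uniqueness of the Lebesgue decomposition gives
\begin{equation}\label{cocycle}
D(g\eta)\,|g'(\eta)|^s=D(\eta)\,|\rho(g)'(\widehat k\eta)|^{s'}
\end{equation}
for all $g\in G$ and almost every $\eta$. We replace $\mu$ by its restriction to $\{D>0\}$, and $\nu$ by $\widehat k_*(D\mu)$. These are again conformal measures, and $G$ and $H$ now play symmetric roles.

\begin{lem}\label{traces}
We have $s=s'$. Moreover, almost every $\xi$ has the following property. If $x_n\in\T$ tend to $\xi$ along its ray, and $g_n\in G$ are such that $d(x_n,g_nx_n)$ is bounded, then $|\tr\rho(g_n)|$ is bounded.
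\end{lem}
\begin{proof}
Apply Lemma \ref{density} to the sets $\{a<D<b\}$ with $a,b$ rational. For almost every $\xi$, we find that $D$ tends to the constant $D(\xi)\in(0,\infty)$ in $m_{\xi_t}$-probability. Fix such a $\xi$. It suffices to bound the traces along a subsequence. So we take $\Gamma$ and $m$ as in Lemma \ref{limit}, and assume $T_ng_nT_n^{-1}\to\gamma\in\Gamma$.

The support of $m$ is uncountable, so it contains a point $\omega$ outside the $\Gamma$-orbit of $-\xi$. By \eqref{harnack}, for each $j\in\Z$ the function $D\circ g_n^j$ tends to $D(\xi)$ in $m_{x_n}$-probability. A diagonal argument gives points $\eta_n$ satisfying \eqref{cocycle} with
\[
T_n\eta_n\to\omega,\qquad D(g_n^j\eta_n)\to D(\xi)\quad\text{for all }j\in\Z.
\]
Since $|(T_n^{-1})'|=P(T_no,\cdot)$ and $T_no\to-\xi$, the chain rule gives
\[
|(g_n^j)'(\eta_n)|\longrightarrow|(\gamma^j)'(\omega)|\,\frac{|\omega+\xi|^2}{|\gamma^j\omega+\xi|^2}.
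\]
In a stereographic coordinate with $-\xi=\infty$, the right side is the Euclidean derivative $|c_j\omega+d_j|^{-2}$, where $(c_j,d_j)$ is the second row of $\gamma^j$.

Let $h_n\in\mathrm{SL}(2,\C)$ lift $\rho(g_n)$, and let $v_n\in\C^2$ be a unit vector representing $\widehat k\eta_n$. The spherical derivative of $h_n^j$ at this point is $\|h_n^jv_n\|^{-2}$. With $r=s/s'$, equation \eqref{cocycle} yields
\begin{equation}\label{norms}
\|h_n^jv_n\|\longrightarrow|c_j\omega+d_j|^{r}\qquad(j\in\Z).
\end{equation}
As $(\tr h_n)v_n=h_nv_n+h_n^{-1}v_n$, the traces are bounded.

To compare the dimensions, choose $\omega$ first. Then choose a loxodromic $\gamma\in\Gamma$ with fixed points $\gamma^\pm\in\C\setminus\{\omega\}$ so close together that $z=(\omega-\gamma^+)/(\omega-\gamma^-)$ has positive real part, and take $g_n\in G$ with $T_ng_nT_n^{-1}\to\gamma$. If $\lambda$ is the eigenvalue of $\gamma$ with $|\lambda|>1$, then
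\[
c_j\omega+d_j=a\lambda^j(1-z\lambda^{-2j})\quad\text{for some }a\ne0.
\]
Along a subsequence, $\tr h_n\to\tau$ and $h_n^jv_n\to V_j$ for every $j$, so that $V_{j+1}+V_{j-1}=\tau V_j$. By \eqref{norms} the vectors $V_j$ grow exponentially. Hence $V_j=\lambda_1^jV_++\lambda_1^{-j}V_-$ with $|\lambda_1|=|\lambda|^r$ and $\|V_+\|=|a|^r$. It follows that
\[
|1-z\lambda^{-2j}|^r=1+O(|\lambda|^{-2rj})\qquad(j\to\infty).
\]
Along a sequence of $j$ with $(\lambda/|\lambda|)^{2j}\to1$, the left side equals $1-(r\operatorname{Re}z+o(1))|\lambda|^{-2j}$. Thus $r\le1$. Exchanging $G$ and $H$ gives $r=1$.
\end{proof}

The next lemma turns bounded traces into a shared end. Note that $\rho$ is not assumed to preserve parabolic elements.

\begin{lem}\label{shared}
Let $\gamma_n\subset S_E$ be as in \textup{(E1)}. If $|\tr\rho(\gamma_n)|$ is bounded, then $E$ is shared.
\end{lem}
\begin{proof}
We may assume that the $\gamma_n$ are pairwise non-conjugate in $G$ and have a Hausdorff limit $\lambda^+\supset\lambda_E$. Let $F_0\cong G$ be a geometrically finite group uniformising $(N,Q)$. By (E2), for a suitable finite-area metric on $S_E$ there is a map $f:\H^2\to\H^3$, equivariant under $\pi_1(S_E)\to F_0$, which is isometric on each lifted leaf of $\lambda^+$. For large $n$, long segments of $\gamma_n$ are uniformly close to leaves. By the local-to-global property of quasi-geodesics, $f$ takes the lifts of $\gamma_n$ to uniform quasi-geodesics.

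Let $l$ be a lifted leaf or a lift of $\gamma_n$. All these lie over a fixed compact part of $S_E$. For $k\in\Z$, choose an element of $\pi_1(S_E)$ moving a base point to within a bounded distance of $l(k)$, and let $w_l(k)$ be its image in $G$. Since the orbit map of $F_0$ is Lipschitz, the sequences $w_l$ are uniform quasi-geodesics in the Cayley graph. By (F), the limits
\[
l^\pm=\lim_{k\to\pm\infty}\rho(w_l(k))o
\]
exist and depend continuously on $l$.

We claim that $l^+=l^-$ for every lifted leaf $l$ of $\lambda_E$. Take lifts $l_n\to l$ of $\gamma_n$. The points $l_n^\pm$ are the fixed points of a conjugate $h_n$ of $\rho(\gamma_n)$. If $l^+\ne l^-$, the axes of $h_n$ converge. Their translation lengths are bounded, so $d(o,h_no)$ is bounded. This contradicts discreteness, as the $h_n$ are distinct.

Next let $p\in\pi_1(S_E)$ be peripheral. Since $\lambda_E$ fills, its complementary region around the puncture lifts to an ideal polygon bounded by a $p$-invariant chain of leaves, in which consecutive leaves are asymptotic. By the claim, all leaves $l$ of the chain give the same point $\zeta=l^\pm$. Fix one of them. As $p$ is parabolic in $F_0$, the distance from $o$ to the geodesic $f(p^jl)$ tends to infinity with $|j|$. So the sequences $p^jw_l$ avoid larger and larger balls. By (F), $\rho(p)^jo\to\zeta$ both as $j\to+\infty$ and as $j\to-\infty$. Hence $\rho(p)$ is parabolic.

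Finally, a realisation of $\lambda_E$ in $M_H$ would map a lifted leaf $l$ to a geodesic with endpoints $l^-$ and $l^+$, contrary to the claim. Now (E3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Lemma \ref{traces} gives $s=s'$. If one of the two Poincar\'e series diverges at $s$, we apply the theorem of Sullivan and Tukia to $\widehat k$ or to $\widehat k^{-1}$. Then $\widehat k$ agrees with a M\"obius transformation almost everywhere, and by continuity on all of $\Lambda_G\setminus Z_G$. This is case (a).

Otherwise almost every ray leaves all compact subsets of $M_G$, while it returns to the thick part of the convex core at arbitrarily late times. So almost every $\xi$ lies in $\Lambda_E$ for some degenerate end $E$. For any such $E$, take points $x_n\in\T$ on the ray whose projections tend to $E$, and take $g_n$ from (E1). Lemmas \ref{traces} and \ref{shared} show that $E$ is shared.
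\end{proof}

\section{Shared ends}
In this section we shall prove Theorem \ref{converse}. Here $s\ge2$, the measure $\mu$ has no atoms by Lemma \ref{density}, and almost every ray tends to $E$. We normalise $\mu$ to have mass one. Write $M=M_G$, let $\g$ be the hyperbolic metric, and let $\dd(x)$ be the distance in $M$ from the image of $o$ to $x$. We identify functions and tensors on $M$ with their lifts, and write $\widetilde U$ for the full preimage of $U$.

\subsection{An almost isometric map}

\begin{prop}\label{decay}
Given $\alpha\in(0,1)$ and $\kappa>0$, there is a diffeomorphism $\Phi:U\to U'$ between neighbourhoods of $E$ and $E'$, with a $\rho$-equivariant lift $\widetilde U\to\widetilde U'$, such that $h=\Phi^*\g-\g$ satisfies $\|h\|_{C^3}\le\kappa$ and
\[
\int_U\ \sup_{B(x,R)\cap U}(|h|+|\nabla h|)^2\,e^{2\alpha\dd(x)}\,dx<\infty\qquad\text{for every }R.
\]
\end{prop}
\begin{proof}
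We shrink $U$ freely during the proof.

\emph{Step 1: small distortion.} Let $\Psi$ be the equivariant lift of the map in (E4). Fix large numbers $r_0$ and $R_0$, and let $W\subset\widetilde U$ be the complement of the lifted Margulis tubes of radius at least $r_0$. The injectivity radius is bounded below on $W$.

There is $C_0$, depending only on the bi-Lipschitz constant, such that each $x\in W$ far enough out admits an isometry $A_x$ within distance $C_0$ of $\Psi$ on $B(x,R_0)$. Indeed, along any sequence of points of $W$ tending to $E$, the map $\Psi$ subconverges to a bi-Lipschitz map between geometric limits whose injectivity radii are bounded above. Such manifolds have no invariant line fields \cite[Section 2.3]{McM}. So the limit map has M\"obius boundary values, and is uniformly close to an isometry.

Choose $A_x$ measurably and equivariantly, and set $\Phi_1(x)=A_xx$ on $W$. Let $o(1)$ denote errors which tend to zero as $r_0,R_0\to\infty$. Two isometries within $2C_0$ of each other on a large ball almost agree near its centre. Hence $\Phi_1$ is $o(1)$-close to $A_x$ on the part of $W$ within any fixed distance of $x$.

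Let $\Sigma$ be the boundary of one of the removed tubes, of radius $r_1$. Let $\Sigma'$ be the boundary of the corresponding tube for $H$, whose radius is also large. The map $\Phi_1$ changes the injectivity radius on $\Sigma$ by $o(1)$, so it is $o(1)$-close there to an equivariant map $\phi:\Sigma\to\Sigma'$. For the flat intrinsic metrics, $\phi$ is $o(1)$-close to an isometry on each unit disc. The same holds for the approximate inverse obtained from $\Psi^{-1}$. Thus $\phi$ is a $(1+o(1),o(1))$-quasi-isometry of flat cylinders. In particular their circumferences have ratio $1+o(1)$, so their radii differ by $o(1)$.

In coordinates with metric $dr^2+\sinh^2r\,d\theta^2+\cosh^2r\,dz^2$, extend $\Phi_1$ over the tube by $(r,\theta,z)\mapsto(r,\phi(\theta,z))$. For the metric $d\theta^2+dz^2$, the map $\phi$ is a $(1+o(1),o(e^{-r_1}))$-quasi-isometry. On a region of diameter $O(e^{-r})$, with $r\le r_1$, it is therefore within $o(e^{-r})$ of a local isometry. For bounded $r$ we may take this to be an isometry of the whole cylinder, and its extension is an isometry of $\H^3$. For large $r$ the coordinates are nearly horospherical, and the extension is again nearly an isometry. Near $\Sigma$ it nearly agrees with $A_x$. So $\Phi_1$ is $o(1)$-close to an isometry on every ball of radius $2$.

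Average $\Phi_1$ in the hyperboloid model against a smooth radial bump function of radius $1$, and normalise. This operation fixes isometries. It produces a smooth equivariant map $\Phi_0$ with $\|\Phi_0^*\g-\g\|_{C^6}=o(1)$.

\emph{Step 2: harmonic gauge.} Cut off $\Phi_0^*\g-\g$ near $\partial U$, to get an invariant metric $\g'$ on $\H^3$ close to $\g$. For a vector field $V$, consider the condition that $\exp V:(\H^3,\g)\to(\H^3,\g')$ be harmonic. Its linearisation at $V=0$, $\g'=\g$ is $\nabla^*\nabla+2$. By the maximum principle and Schauder estimates, this is an isomorphism from bounded $C^{4,1/2}$ fields to bounded $C^{2,1/2}$ fields. The implicit function theorem gives a small solution $V$, which is invariant by uniqueness.

Put $\Phi=\Phi_0\circ\exp V$. It descends to a local diffeomorphism, properly homotopic to $\Psi$ along geodesics. Having degree $\pm1$, it restricts to a diffeomorphism between neighbourhoods of $E$ and $E'$. We may assume $\|h\|_{C^3}\le\kappa$, with $\kappa$ as small as we wish. Harmonicity means $\operatorname{div}h=\frac12d\tr h$. In this gauge the Einstein equation for $\g+h$ takes the standard form
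\begin{equation}\label{einstein}
Lh:=\nabla^*\nabla h-2h+2(\tr h)\g=h*\nabla^2h+\nabla h*\nabla h+h*h,
\end{equation}
where $*$ denotes contractions with bounded coefficients. In particular $|Lh|\le C\kappa(|h|+|\nabla h|)$.

\emph{Step 3: decay.} For a compactly supported symmetric tensor $k$, Koiso's formula \cite{Ko} gives $\|\nabla k\|^2\ge3\|k\|^2-\|\tr k\|^2$ in $L^2$. Hence
\[
\|k\|^2\le\langle Lk,k\rangle,\qquad\|\nabla k\|^2\le3\langle Lk,k\rangle.
\]
If $w$ is Lipschitz with compact support in the interior of $U$, then
\[
\langle L(wh),wh\rangle=\int w^2\langle Lh,h\rangle+\int|\nabla w|^2|h|^2.
\]
Using the bound on $Lh$ to absorb the first term on the right, we obtain, with an absolute constant $C$,
\[
\int w^2|h|^2\le(1+C\kappa)\int|\nabla w|^2|h|^2.
\]
Let $\chi_0$ vanish near $\partial U$ and equal $1$ outside a compact set. Taking $w=\chi_0\chi_n$, with $\chi_n$ from (E5), shows that $h\in L^2$. Now take $w=\chi_0\chi_ne^{\alpha\min(\dd,l)}$, and assume $(1+C\kappa)\alpha^2<1$. Letting first $n$ and then $l$ tend to infinity gives $\int|h|^2e^{2\alpha\dd}<\infty$.

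Finally, regard \eqref{einstein} as a linear elliptic system for $h$ with $C^1$-bounded coefficients. Interior estimates bound $\sup_{B(x,R)}(|h|+|\nabla h|)^2$ by a constant times the integral of $|h|^2$ over $B(x,R+1)\subset\H^3$. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Busemann functions}
Multiply $h$ by a cut-off function, with derivatives bounded independently of $\kappa$, which vanishes near $\partial U$ and equals $1$ outside a compact set $K\subset U$. We keep the name $h$. Then $\g_1=\g+h$ is a metric on $M$ with curvature $-1+O(\kappa)$. It is hyperbolic off $K$, and $\Phi$ is an isometry for $\g_1$ on $U\setminus K$.

Put $\eps(x)=1$ within distance $3$ of $K$, and $\eps(x)=\sup_{B(x,1)}(|h|+|\nabla h|)$ elsewhere. Put $\eps_*(x)=\sup_{B(x,3)}\eps$. By Proposition \ref{decay},
\begin{equation}\label{L2}
\int_M\eps_*^2\,e^{2\alpha\dd}<\infty.
\end{equation}

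The two metrics on $\H^3$ have the same ideal boundary, and corresponding rays are within Hausdorff distance $1$ when $\kappa$ is small. Let $\beta_\xi=-\log P(\cdot,\xi)$ and $\beta^1_\xi$ be their Busemann functions vanishing at $o$; these are $C^2$. Set $b_\xi=\beta_\xi-\beta^1_\xi$. Let $\varphi_r$ move each point a distance $r$ along its $\g$-ray towards $\xi$, and set
\[
\mathcal R_\xi(x)=\int_0^\infty e^{-r/2}\eps(\varphi_rx)^2\,dr.
\]
Then, with absolute constants,
\begin{gather}
|\nabla b_\xi(x)|\le C\int_0^\infty e^{-r/2}\eps(\varphi_rx)\,dr\le C\mathcal R_\xi(x)^{1/2},\label{grad}\\
\bigl|\operatorname{Hess}_{\g_1}\beta^1_\xi-(\g_1-d\beta^1_\xi\otimes d\beta^1_\xi)\bigr|\le C\mathcal R_\xi.\label{hess}
\end{gather}
To see \eqref{grad}, note that a $\g$-ray has $\g_1$-geodesic curvature at most $C\min(\eps,\kappa)$. Its angle $\theta$ with the $\g_1$-direction to $\xi$ therefore satisfies $\theta'\ge\frac9{10}\sin\theta-C\min(\eps,\kappa)$. The angle stays small, since otherwise $\beta^1_\xi$ would tend to $+\infty$ along the ray. So $\theta'\ge\theta/2-C\eps$, and we integrate backwards from infinity. For \eqref{hess}, the Riccati equation bounds the left side by the integral, along the $\g_1$-ray, of $e^{-r}$ times the deviation of the curvature from $-1$. This deviation is supported on $\widetilde K$.

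Theorem \ref{converse} now reduces to two assertions. The first is:
\begin{itemize}
\item[(I)] $b_\xi(\xi_t)$ has a finite limit as $t\to\infty$, for almost every $\xi$.
\end{itemize}
For almost every $\xi$, the map $\Phi$ takes a tail of each $\g_1$-ray ending at $\xi$ to a geodesic ray. The common endpoint of these images depends equivariantly on $\xi$, so it is $\widehat k\xi$ by Theorem \ref{main} (1). Consequently $\beta^1_\xi-\beta_{\widehat k\xi}\circ\Phi$ is constant on a tail of the ray to $\xi$. Thus (I) implies the existence of
\begin{equation}\label{J}
J(\xi)=\lim_{t\to\infty}\frac{P(\xi_t,\xi)}{P(\Phi\xi_t,\widehat k\xi)}\in(0,\infty).
\end{equation}
As $b_\xi$ is Lipschitz, the limit is the same along every ray ending at $\xi$. The identity $P(gx,g\xi)|g'(\xi)|=P(x,\xi)$ then gives
\[
J(g\xi)\,|g'(\xi)|=J(\xi)\,|\rho(g)'(\widehat k\xi)|.
\]
So $\nu=\widehat k_*(J^s\mu)$ obeys the transformation rule of an $s$-dimensional conformal measure of $H$. The second assertion is that it is finite:
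\begin{itemize}
\item[(II)] $\int J^s\,d\mu<\infty$.
\end{itemize}

We shall need a lower bound for the volume $v(x)$ of the unit ball about $x$ in $M$. In each Margulis tube, call the union of the equidistant tori of radius at most $2$ or of intrinsic diameter at most $1$ the \emph{inner tube}. Its boundary has bounded diameter. On any other equidistant torus, a disc of radius $1/2$ has area at least a constant times the injectivity radius of $M$ there. The injectivity radius is at least $ce^{-\dd}$, because $\log\sinh(d(x,gx)/2)$ is $1$-Lipschitz in $x$. Hence
\begin{equation}\label{vol}
v(x)\ge ce^{-\dd(x)}\qquad\text{for $x\in U$ outside the inner tubes.}
\end{equation}
In general $v(y)\ge ce^{-2d(x,y)}v(x)$, by the Bishop-Gromov inequality.

\subsection{The case $s>2$}
We first show that $\eps\le Cu^{-1/(4s)}$ if $\alpha$ is close enough to $1$. It suffices to consider $y\in U$ with $u(y)\ge1$. If $y$ lies in an inner tube, let $y^*$ be the nearest point of its boundary; otherwise let $y^*=y$. Put $r=d(y,y^*)$. The function $\cosh^{s-2}$ of the distance to the core geodesic is a supersolution of $\Delta f=s(s-2)f$. The maximum principle therefore gives
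\[
u(y)\le Ce^{s\dd(y^*)-(s-2)r},
\]
and so $r\le\frac s{s-2}\dd(y^*)+C$. We also have $\dd(y)\ge\dd(y^*)+r-C$. By \eqref{L2} and \eqref{vol},
\[
\eps(y)^2\le Cv(y)^{-1}e^{-2\alpha\dd(y)}\le Ce^{-(2\alpha-1)\dd(y^*)+2(1-\alpha)r}\le Ce^{-\dd(y^*)/2}
\]
for $\alpha$ close to $1$. This proves the bound.

Let $a=(s-2)/2$. Cover the set $\{\xi:u(\xi_n)\le e^{an}\}$ by $O(e^{2n})$ balls of radius $e^{-n}$ centred in it. By \eqref{shadow}, its measure is $O(e^{-an})$. So the last integer $T(\xi)$ at which this inequality holds satisfies $\mu\{T\ge n\}\le Ce^{-an}$. After time $T(\xi)$ we have $\eps(\xi_t)\le Ce^{-at/(4s)}$, and (I) follows from \eqref{grad}.

For (II), take a neighbourhood $U''\subset U'$ of $E'$ far from $\Phi(K)$ and from the base point. Choose $R$ so that the $H$-translates of $B(o,R)$ cover $\partial\widetilde U''$. Let $A$ be the set of endpoints of rays which start in $B(o,R)$ and stay in $\widetilde U''$. If $\widehat k\xi\in A$, then pulling such a ray back by $\Phi$ shows that the ray to $\xi$ stays in $\widetilde U$, far from $\widetilde K$, after a uniformly bounded time. There $\eps\le C\kappa$. Hence \eqref{grad} gives $\log J(\xi)\le C+C_1\kappa T(\xi)$ with $C_1$ absolute. Choosing $\kappa$ so that $sC_1\kappa<a$, we get $\nu(A)<\infty$.

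For $\nu$-almost every $\zeta$, the ray to $\zeta$ has a last point on $\partial\widetilde U''$. This point lies in $B(go,R)$ for some $g\in H$. Then $g^{-1}\zeta\in A$ and $|g'(g^{-1}\zeta)|\le Ce^{-d(o,go)}$. Therefore
\[
\nu(S^2_\infty)\le C\nu(A)\sum_{g\in H}e^{-sd(o,go)}<\infty.
\]

\subsection{The case $s=2$}
Now $u$ is harmonic and rays may escape slowly, so we shall use cancellation in place of absolute convergence. Take $\alpha=3/4$. Let $\mathcal G$ be the Green function of $M$ with pole at the base point. It exists because the Poincar\'e series converges, and it is bounded away from the pole.

\begin{lem}\label{energy}
For $n\ge1$ we have $\int_{U\cap\{u<n\}}|\nabla u|^2\le Cn$. Moreover,
\[
\int_M\mathcal G\,\eps_*^2\,u<\infty,\qquad\int_M\mathcal G\,\eps\,(|\nabla u|+|\nabla^2u|)<\infty.
\]
\end{lem}
\begin{proof}
Averages of functions from (E5) whose gradients have disjoint supports give cut-offs $\chi\to1$ on $U$ with $\int|\nabla\chi|^2\to0$. Testing $\Delta u=0$ against $(n-u)_+\chi^2$ gives
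\[
\int_{\{u<n\}}\chi^2|\nabla u|^2\le4n^2\int|\nabla\chi|^2+2n\int_{\partial U}|\nabla u|,
\]
which proves the first assertion.

Next we show that $u\le Ce^{\dd}$ on $U$. By the maximum principle and Harnack's inequality, it suffices to treat $y$ outside the inner tubes. A shortest path $\sigma$ from $\partial U$ to $y$ spends a bounded time in each inner tube, so \eqref{vol} holds all along it. Let $n=\max(1,\max_\sigma u)$. The mean value inequality in $\H^3$ bounds $v(x)|\nabla u(x)|^2$ by a constant times the energy of $u$ on the unit ball about $x$ in $M$. As $\sigma$ is minimising, these balls have bounded overlap along it, and $u\le e^2n$ on them. Thus
\[
n-C\le\int_\sigma|\nabla u|\le\Bigl(\int_\sigma v|\nabla u|^2\Bigr)^{1/2}\Bigl(\int_\sigma v^{-1}\Bigr)^{1/2}\le Cn^{1/2}e^{\dd(y)/2},
\]
as required.

By \eqref{L2} we now have $\int\eps_*^2(1+u)^{3/2}<\infty$, so the first integral is finite. Summing the first assertion over dyadic values of $n$ gives $\int_U|\nabla u|^2(1+u)^{-3/2}<\infty$. Interior estimates give the same for $\nabla^2u$. The Cauchy-Schwarz inequality bounds the second integral.
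\end{proof}

\begin{proof}[Proof of \textup{(I)}]
Choose $\xi$ at random according to $\mu$. Let $X_t$ be Brownian motion from $o$ conditioned to converge to $\xi$; its generator is $\mathcal L=\Delta-4\nabla\beta_\xi\cdot\nabla$. Let $\mathcal F_t$ be the filtration generated by $X$ alone. Given $\mathcal F_t$, the law of $\xi$ is $m_{X_t}$. For a function $f\ge0$ on $M$ we have $\EE\int_0^\infty f(X_t)\,dt=\int_M\mathcal Gfu$.

We first check that
\begin{equation}\label{rem}
\EE\int_0^\infty\mathcal R_\xi(X_t)\,dt<\infty.
\end{equation}
Fix $\xi$ and use upper half-space coordinates $(z,y)$ with $\xi=\infty$ and $o=(0,1)$. Then $\varphi_r(z,y)=(z,e^ry)$. Away from $o$, the occupation measure $\omega$ of $X$ is comparable to $y(1+|z|^2+y^2)^{-2}dz\,dy$. We claim that $\omega(\varphi_r^{-1}B)\le C\omega(B)$ for all $r\ge0$ and all unit balls $B$. Let $(z_0,y_0)$ be the centre of $B$. If $1+|z_0|$ is much larger than $y_0$, the claim follows by comparing densities. Otherwise $\omega(B)\ge c$, while every horizontal slab of hyperbolic height $2$ has bounded mass. The claim gives $\int\mathcal R_\xi\,d\omega\le C\int\eps_*^2\,d\omega$, and \eqref{rem} follows from Lemma \ref{energy}.

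Put $p=e^{-2\beta_\xi}$, $p_1=e^{-2\beta^1_\xi}$ and $\mathcal D=\Delta-\Delta_{\g_1}$. The operator $\mathcal D$ has no term of order zero, and its coefficients are bounded by both $C\eps$ and $C\mathcal R_\xi^{1/2}$. Since $\Delta p=0$, we have $2\mathcal Lb_\xi=\Delta p_1/p_1-4|\nabla b_\xi|^2$. By \eqref{grad} and \eqref{hess},
\[
\frac{\Delta_{\g_1}p_1}{p_1}=O(\mathcal R_\xi),\qquad\frac{\mathcal Dp_1}{p_1}-\frac{\mathcal Dp}{p}=O(\mathcal R_\xi).
\]
Therefore
\[
2\mathcal Lb_\xi(x)=\Theta(x,\xi)+O(\mathcal R_\xi(x)),\qquad\text{where }\Theta=\mathcal Dp/p.
\]
Apply It\^o's formula to $b_\xi(X_t)$. The martingale term and the integral of the error term converge almost surely, by \eqref{grad} and \eqref{rem}. The mean $\overline\Theta(x)=\int\Theta(x,\xi)\,dm_x(\xi)$ equals $\mathcal Du/u$. So $\EE\int_0^\infty|\overline\Theta(X_t)|\,dt<\infty$ by Lemma \ref{energy}. It remains to sum the variables
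\[
Z_n=\int_n^{n+1}\bigl(\Theta(X_t,\xi)-\overline\Theta(X_t)\bigr)\,dt,
\]
which we do by a martingale decomposition as in \cite{McL}.

We have $\EE[Z_n\mid\mathcal F_n]=0$. Put $a_n^2=\EE\int_n^{n+1}\eps(X_t)^2dt$, so that $\sum a_n^2<\infty$. The function $\Theta(x,\cdot)$ is a quadratic polynomial in the unit vector from $x$ to $\xi$, with coefficients $O(\eps(x))$. It is thus $C\eps(x)$-Lipschitz for the visual metric at $x$. In the coordinates above, the angle at $X_t$ between $\xi$ and $X_{t+r}$ is at most $Cy(X_t)/y(X_{t+r})$, and $\mathcal Ly^{-1}=-y^{-1}$. Given $\xi$ and $\mathcal F_t$, this angle therefore has mean square $O(e^{-r})$. Replacing the direction of $\xi$ by that of $X_{n+k}$ in the definition of $Z_n$, we obtain
\[
\|Z_n-\EE[Z_n\mid\mathcal F_{n+k}]\|_2\le Ce^{-k/2}a_n\qquad(k\ge0).
\]
Write $Z_n=\sum_{k\ge0}\bigl(\EE[Z_n\mid\mathcal F_{n+k+1}]-\EE[Z_n\mid\mathcal F_{n+k}]\bigr)$. For fixed $k$, the summands are martingale differences in $n$. Doob's inequality gives
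\[
\Bigl\|\sup_{l'\ge l}\Bigl|\sum_{n=l}^{l'}Z_n\Bigr|\Bigr\|_2\le C\sum_{k\ge0}e^{-k/2}\Bigl(\sum_{n\ge l}a_n^2\Bigr)^{1/2}\longrightarrow0\qquad(l\to\infty).
\]
Hence $b_\xi(X_n)$ converges almost surely to a finite limit $b_\infty$.

Finally we pass from the Brownian path to the ray. Fix a typical $\xi$. Each ball $B(\xi_t,1)$ has $\omega$-mass at least $c$, and contains some $X_n$ with probability at least $c$. Since $\int\eps_*^2d\omega<\infty$, the first fact and \eqref{grad} show that $|\nabla b_\xi|\to0$ on these balls. By the second fact, for any sequence $t_j\to\infty$, infinitely many of the balls $B(\xi_{t_j},1)$ contain some $X_n$ with probability at least $c$. So each limit value of $b_\xi(\xi_t)$ in $[-\infty,\infty]$ is taken by $b_\infty$ with probability at least $c$. The limit values are therefore finite, and finite in number. They form an interval, so there is only one.
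\end{proof}

\begin{proof}[Proof of \textup{(II)}]
As $\Lambda_G$ has area zero, \eqref{shadow} shows that $u(\xi_t)\to\infty$ almost everywhere. Let $A$ be a compact set on which $J$ is continuous, and on which this divergence, the escape of the rays to $E$, and the convergence in \eqref{J} are uniform. Such sets exhaust $\mu$. We shall bound $\nu(\widehat kA)$ by a constant independent of $A$.

Let $n$ be large, depending on $A$. For $\xi\in A$, let $x_\xi$ be the first point of its ray at which $u=n$. Put $r_\xi=e^{-d(o,x_\xi)}$ and $B_\xi=B(\widehat k\xi,J(\xi)r_\xi)$. Beyond a distance from $o$ depending only on $A$, the $\Phi$-image of the ray to $\xi$ and the ray to $\widehat k\xi$ are within distance $2$ of each other. By \eqref{J}, the ray to any point of $5B_\xi$ passes within a bounded distance of $\Phi x_\xi$.

If $\eta\in A$ and $\widehat k\eta\in5B_\xi$, then applying $\Phi^{-1}$ shows that the ray to $\eta$ passes within a bounded distance of $x_\xi$. Thus $|\eta-\xi|\le Cr_\xi$, and $J(\eta)\le2J(\xi)$ for large $n$. By \eqref{shadow},
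\[
\nu(\widehat kA\cap5B_\xi)\le CJ(\xi)^2r_\xi^2\,n\le Cn\area(B_\xi).
\]
The Vitali covering lemma gives $\nu(\widehat kA)\le Cn\area(\bigcup_\xi B_\xi)$.

Brownian motion conditioned to converge to a point of $B_\xi$ hits $B(\Phi x_\xi,1/2)$ with probability at least $c$. These balls project into $Y_n=\Phi(U\cap\{u\ge e^{-2}n\})$. So $\area(\bigcup B_\xi)$ is at most a constant times the probability that Brownian motion in $M_H$ hits $Y_n$. The Poincar\'e series of $H$ converges at $2$, so $M_H$ has a Green function, bounded away from its pole. The hitting probability is therefore at most a constant times the capacity of $Y_n$.

To estimate this capacity, use the test functions $\chi_0\chi\min(1,e^2u/n)$, transported by $\Phi$. Here $\chi_0$ is as in Proposition \ref{decay} and $\chi$ is as in Lemma \ref{energy}. That lemma shows that every compact subset of $Y_n$ has capacity at most $C/n$. Hence $\nu(\widehat kA)\le C$, and Theorem \ref{converse} is proved.
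\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Necessity in both parts follows from Theorem \ref{main}. All ends of $M$ are closed. When the Poincar\'e series converges at $s$, the sets $\Lambda_E$ are therefore invariant and disjoint up to null sets. Sufficiency in (1) follows by applying Theorem \ref{converse} to each non-zero restriction $\mu|_{\Lambda_E}$.

For (2), we have $\delta_G=\delta_H=2$, and we need only a $2$-dimensional conformal measure carried by $\Lambda_E$; compare \cite{AFT}. Take a limit $u$ of Green functions of $M$, normalised at the base point, whose poles tend to $E$. This is a positive harmonic function. By the maximum principle it is bounded off $U$, and is at most $C\mathcal G$ there. Let $\mu$ be its boundary measure. The absolutely continuous part of $\mu$ vanishes, since $\Lambda_G$ has area zero and $u$ tends to zero at the domain of discontinuity. Hence $u(\xi_t)\to\infty$ for $\mu$-almost every $\xi$, which forces the ray to tend to $E$. So $\mu$ is the required measure.
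\end{proof}

\begin{thebibliography}{BCM}
\bibitem[Ag]{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds}, arXiv:math/0405568.
\bibitem[AFT]{AFT} J. Anderson, K. Falk and P. Tukia, \emph{Conformal measures associated to ends of hyperbolic $n$-manifolds}, Q. J. Math. 58 (2007).
\bibitem[BJ]{BJ} C. Bishop and P. Jones, \emph{The law of the iterated logarithm for Kleinian groups}, Contemp. Math. 211 (1997).
\bibitem[Bow]{Bow} B. Bowditch, \emph{The ending lamination theorem}, preprint, University of Warwick.
\bibitem[BB]{BB} J. Brock and K. Bromberg, \emph{Geometric inflexibility and 3-manifolds that fiber over the circle}, J. Topol. 4 (2011).
\bibitem[BCM]{BCM} J. Brock, R. Canary and Y. Minsky, \emph{The classification of Kleinian surface groups, II}, Ann. of Math. 176 (2012).
\bibitem[CG]{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).
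\bibitem[Ca1]{Ca1} R. Canary, \emph{Ends of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 6 (1993).
\bibitem[Ca2]{Ca2} R. Canary, \emph{A covering theorem for hyperbolic 3-manifolds and its applications}, Topology 35 (1996).
\bibitem[Fl]{Fl} W. Floyd, \emph{Group completions and limit sets of Kleinian groups}, Invent. Math. 57 (1980).
\bibitem[HJ]{HJ} U. Hamenst\"adt and F. J\"ackel, \emph{Stability of Einstein metrics and effective hyperbolization in large Hempel distance}, preprint, 2022.
\bibitem[JO]{JO} W. Jeon and K. Ohshika, \emph{Measurable rigidity for Kleinian groups}, Ergodic Theory Dynam. Systems 36 (2016); arXiv:1406.4594.
\bibitem[KZ1]{KZ1} D. M. Kim and A. Zimmer, \emph{Rigidity for Patterson--Sullivan systems with applications to random walks and entropy rigidity}, arXiv:2505.16556.
\bibitem[KZ2]{KZ2} D. M. Kim and A. Zimmer, \emph{Measurable boundary maps and Patterson--Sullivan measures for non-Borel Anosov groups on the Furstenberg boundary}, arXiv:2603.28694.
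\bibitem[Ko]{Ko} N. Koiso, \emph{Non-deformability of Einstein metrics}, Osaka J. Math. 15 (1978).
\bibitem[LL]{LL} O. Landesberg and E. Lindenstrauss, \emph{On Radon measures invariant under horospherical flows on geometrically infinite quotients}, Int. Math. Res. Not. (2022).
\bibitem[Le]{Le} C. Lecuire, \emph{An extension of the Masur domain}, in Spaces of Kleinian groups, London Math. Soc. Lecture Note Ser. 329 (2006).
\bibitem[McL]{McL} D. McLeish, \emph{A maximal inequality and dependent strong laws}, Ann. Probab. 3 (1975).
\bibitem[McM]{McM} C. McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Studies 142 (1996).
\bibitem[Mj]{Mj} M. Mj, \emph{Cannon-Thurston maps for Kleinian groups}, Forum Math. Pi 5 (2017).
\bibitem[NS]{NS} H. Namazi and J. Souto, \emph{Non-realizability and ending laminations: proof of the density conjecture}, Acta Math. 209 (2012).
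\bibitem[Oh]{Oh} K. Ohshika, \emph{Realising end invariants by limits of minimally parabolic, geometrically finite groups}, Geom. Topol. 15 (2011).
\bibitem[Ot]{Ot} J.-P. Otal, \emph{Courants g\'eod\'esiques et produits libres}, Th\`ese d'\'Etat, Orsay, 1988.
\bibitem[So]{So} T. Soma, \emph{Volume and structure of hyperbolic 3-manifolds}, arXiv:1906.00595.
\bibitem[Su1]{Su1} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979).
\bibitem[Su2]{Su2} D. Sullivan, \emph{Discrete conformal groups and measurable dynamics}, Bull. Amer. Math. Soc. 6 (1982).
\bibitem[Tu1]{Tu1} P. Tukia, \emph{On isomorphisms of geometrically finite M\"obius groups}, Publ. Math. IH\'ES 61 (1985).
\bibitem[Tu2]{Tu2} P. Tukia, \emph{A rigidity theorem for M\"obius groups}, Invent. Math. 97 (1989).
\end{thebibliography}

\end{document}
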